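\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Ptime}{\ensuremath{\mathbf{P}}}
\newcommand{\NP}{\ensuremath{\mathbf{NP}}}
\newcommand{\coNP}{\ensuremath{\mathbf{co}\text{-}\mathbf{NP}}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\supp}{supp}

\title{Chip-firing reachability is hard on stars,\\
rotor-routing reachability is easy by monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
T\'othm\'er\'esz proved that reachability is decidable in polynomial time for
rotor-routing, but not for chip-firing unless the polynomial hierarchy collapses
to $\NP$. We give short, self-contained proofs of both theorems. For chip-firing,
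we construct a star on which one configuration is reachable from another exactly
when some given residue classes cover the integers. This gives the stronger
conclusion that the problem is $\coNP$-hard, even on simple strongly connected
digraphs. For rotor-routing, we recover the characterization of reachability and
the algorithm for succinctly encoded multigraphs, using that the condition for
legality is monotone in the set of routed vertices.
\end{abstract}

\noindent\emph{Keywords:} chip-firing, rotor-routing, reachability, covering
systems\\
\emph{2020 MSC:} 68Q17, 05C50, 05C85

\section{Introduction}

In chip-firing and in rotor-routing, the vertices of a digraph pass chips to their
neighbors by a local rule. Both games belong to the family of abelian networks
\cite{BoL}. The reachability problem of either game asks whether legal moves can
turn one given configuration into another. T\'othm\'er\'esz \cite{T} showed that
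this problem is hard for the first game and easy for the second. The aim of this
note is to simplify the proofs of both results.

Bj\"orner and Lov\'asz \cite{BL} conjectured that chip-firing reachability is hard
on general digraphs. Hujter, Kiss and T\'othm\'er\'esz \cite{HKT} placed it in
$\coNP$, and in $\Ptime$ for Eulerian digraphs. By \cite[Theorem 2.3]{T}, a
polynomial algorithm for strongly connected digraphs would collapse the polynomial
hierarchy to $\NP$. That proof passes from reachability to recurrence, and from
recurrence to the halting problem. It then uses the $\NP$-completeness of halting,
which Farrell and Levine \cite{FL} derived from a hard lattice problem of Amini and
Manjunath \cite{AM} by realizing lattices as Laplacian lattices. We replace this
whole chain by one explicit reduction, which needs no previous result about
chip-firing and proves $\coNP$-hardness. (See Theorem \ref{thm:hard}.)

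The work closest to our reduction is that of Best, Devillers, Jan\v{c}ar and
O\v{s}\v{t}\'adal \cite{BDJO}. They reduce the covering problem for residue
classes to liveness of ring Petri nets, and deduce that the halting problem for
chip-firing is $\NP$-complete on simple digraphs. Results on reachability are
announced there for a later version. The idea of a game that acts as a counter and
gets stuck at an uncovered integer thus appears in \cite{BDJO}, and the hardness of
covering goes back to Stockmeyer and Meyer \cite{SM}. Our contribution is the star,
with two leaves for each residue class. Unlike the ring of \cite{BDJO}, it needs no
auxiliary prime, and conservation of chips is enough to analyze reachability on it.

For rotor-routing, the characterization of reachability and the polynomial
algorithm are due to \cite{T}. Auger, Coucheney and Etse \cite{ACE} extended them
to more general rotor mechanisms. Here our simplification is more modest. We keep
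the counting argument that \cite{T} uses for sufficiency. We do without the lemma
on deleting period vectors from a game, the abelian property of bounded games, the
induction for necessity, and the decomposition into strong components. (See
Theorems \ref{thm:easy} and \ref{thm:char}.)

\subsection{Preliminaries on graphs}

A digraph $G$ on the vertex set $V$ may have parallel edges, but has no loops. It
is given by the edge multiplicities $d(u,v)$, written in binary. We write
$\deg^+(v)$ for the out-degree of $v$, and call $v$ a \emph{sink} if
$\deg^+(v)=0$. The \emph{Laplacian} $L$ has entries $L_{vv}=-\deg^+(v)$ and
$L_{uv}=d(v,u)$ for $u\neq v$. Its off-diagonal entries are nonnegative, and each
of its columns sums to zero.

Inequalities and minima of vectors are taken coordinatewise. We put
$\supp x=\{v: x(v)\neq0\}$ and $x(Z)=\sum_{v\in Z}x(v)$. The remainder
$t\bmod m$ always lies in $\{0,\dots,m-1\}$.

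Besides the Chinese remainder theorem and Chebyshev's bound $O(n\log n)$ for the
$n$th prime, our proofs use three textbook facts. Graph $3$-colorability is
$\NP$-complete \cite[Problem GT4]{GJ}. Gaussian elimination over $\mathbb{Q}$ runs
in polynomial time \cite[Section 3.3]{S}. Finally, one can decide in polynomial
time whether a system of rational linear equations has an integer solution, and
find one if it does \cite[Section 5.3]{S}.

\section{Chip-firing}

A \emph{chip configuration} is a vector $x\in\Z^V$. When a vertex $v$ \emph{fires},
one chip moves along each edge leaving $v$, so the total number of chips does not
change. The firing is \emph{legal} if $x(v)\geq\deg^+(v)$. A \emph{legal game} is a
sequence of legal firings, and $x\leadsto y$ means that some legal game leads from
$x$ to $y$.

\begin{thm}\label{thm:hard}
Deciding whether $x\leadsto y$ is $\coNP$-hard on strongly connected digraphs. This
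remains true for simple digraphs and nonnegative configurations written in unary.
In particular, a polynomial algorithm would give $\Ptime=\NP$, and so would
collapse the polynomial hierarchy to $\NP$.
\end{thm}

Take residue classes $a_i \pmod{m_i}$ for $i=1,\dots,k$, where $m_i\geq2$. Call an
integer \emph{covered} if it belongs to at least one of them. Our star has a center
$c$ and leaves $u_1,w_1,\dots,u_k,w_k$, with multiplicities
\[
d(c,u_i)=1,\qquad d(c,w_i)=m_i-1,\qquad d(u_i,c)=d(w_i,c)=m_i .
\]
(See Figure \ref{fig:star}.) It is strongly connected, and the out-degree of $c$ is
$M=\sum_i m_i$. For $t\in\Z$, let $x_t$ be the configuration with $2M-1$ chips in
total and with
\[
x_t(u_i)=(t-a_i)\bmod m_i,\qquad x_t(w_i)=(a_i-t)\bmod m_i .
\]
These two remainders are both $0$ if $t\equiv a_i\pmod{m_i}$, and otherwise they
add up to $m_i$. Hence $x_t(c)=M-1+\sum_{i:\,t\equiv a_i\ (\mathrm{mod}\ m_i)}m_i$.
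So $x_t\geq0$, and
\begin{equation}\label{eq:center}
x_t(c)\geq\deg^+(c)\quad\Longleftrightarrow\quad t\text{ is covered.}
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[->,>=stealth,thick]
\node[circle,draw,minimum size=9mm] (c) at (0,0) {$c$};
\node[circle,draw,minimum size=9mm] (u) at (-3.4,0) {$u_i$};
\node[circle,draw,minimum size=9mm] (w) at (3.4,0) {$w_i$};
\path (c) edge[bend right=20] node[above] {$1$} (u)
      (u) edge[bend right=20] node[below] {$m_i$} (c)
      (c) edge[bend left=20] node[above] {$m_i-1$} (w)
      (w) edge[bend left=20] node[below] {$m_i$} (c);
\end{tikzpicture}
\caption{The two leaves of the $i$th residue class. Modulo $m_i$, the leaf $u_i$
counts the firings of $c$ upwards, and $w_i$ counts them downwards.}
\label{fig:star}
\end{figure}

\begin{lemma}\label{lem:star}
Suppose that $0$ is covered. Then $x_1\leadsto x_0$ if and only if every integer is
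covered.
\end{lemma}

\begin{proof}
Modulo $m_i$, a firing of $c$ adds $1$ to $u_i$ and $-1$ to $w_i$, while firings of
leaves change neither.

Suppose that every integer is covered. In $x_t$ we may fire $c$, by
\eqref{eq:center}. Then fire the leaves for as long as this is legal, which reduces
their piles to the remainders. The result agrees with $x_{t+1}$ on the leaves, and
therefore also at $c$, as the totals are equal. Thus $x_t\leadsto x_{t+1}$ for all
$t$, and $x_1\leadsto x_{m_1\cdots m_k}=x_0$.

Conversely, take a legal game from $x_1$ to $x_0$. Let $z$ be any configuration of
this game at which $c$ has fired $t-1$ times. On $u_i$ and $w_i$, the entries of
$z$ are nonnegative and congruent to those of $x_t$ modulo $m_i$. So $z\geq x_t$ on
the leaves, and hence $z(c)\leq x_t(c)$. By \eqref{eq:center}, the $t$th firing of
$c$ can only happen if $t$ is covered.

Now let $s-1$ be the number of firings of $c$ in the whole game. We have shown that
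$1,\dots,s-1$ are covered, and so is $0$. Moreover $x_0(u_i)\equiv x_s(u_i)
\pmod{m_i}$ for all $i$, so $s$ is a positive common multiple of the moduli. The
set of covered integers therefore has period $s$, and it is all of $\Z$.
\end{proof}

It remains to encode colorings by residues. This is the prime number encoding of
Stockmeyer and Meyer \cite{SM}; see also \cite[Problem AN2]{GJ}.

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Let $H$ be a simple undirected graph on $\{1,\dots,n\}$ with at least one edge, and
let $q_1,\dots,q_n$ be the first $n$ odd primes. Take the classes
\begin{align*}
&a \pmod{q_j} &&\text{for each vertex $j$ and each $3\leq a<q_j$},\\
&a \pmod{q_jq_\ell} &&\text{for each edge $j\ell$ and each $a\in\{0,1,2\}$}.
\end{align*}
An integer $t$ is uncovered exactly when $j\mapsto t\bmod q_j$ is a proper coloring
of $H$ with the colors $0,1,2$. In particular, $0$ is covered. By the Chinese
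remainder theorem, every coloring comes from some $t$. So Lemma \ref{lem:star}
shows that $x_1\leadsto x_0$ if and only if $H$ is not $3$-colorable. As
$q_n=O(n\log n)$, the star has polynomially many edges and chips, and it can be
built in polynomial time.

To get a simple digraph, subdivide every edge by a new vertex, which is empty in
both $x_1$ and $x_0$. A legal game on the star can be copied by firing each new
vertex as soon as it gets a chip. In the other direction, count a chip on a new
vertex as if it had already arrived at the head of the subdivided edge. Then
firings of new vertices have no effect, and legal firings of old vertices become
legal firings on the star. So the answer does not change.
\end{proof}

\begin{remark}
For nonnegative configurations, reachability is in $\coNP$ by
\cite[Section 4]{HKT}. Together with Theorem \ref{thm:hard}, this shows that the
problem is $\coNP$-complete.
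\end{remark}

\section{Rotor-routing}

Now $G$ is a \emph{ribbon digraph}: the edges leaving each vertex are cyclically
ordered. A \emph{rotor configuration} $\varrho$ selects an outgoing edge
$\varrho(v)$ at each non-sink vertex $v$. The game is played on pairs $(x,\varrho)$
with $x\in\Z^V$; negative entries are allowed. A \emph{routing} at a non-sink
vertex $v$ advances $\varrho(v)$ to the next edge, and moves one chip from $v$
along this new edge. It is \emph{legal} if $x(v)>0$. Legal games and the relation
$\leadsto$ are defined as before. The \emph{odometer} of a sequence of routings
records how many times each vertex is routed. Sinks are never routed.

We use the succinct encoding of \cite{T}. A cyclic order is a list of blocks of
consecutive parallel edges, with the block lengths in binary. A rotor is given by
its position in this order.

\begin{thm}[\cite{T}]\label{thm:easy}
Whether $(x,\varrho)\leadsto(y,\sigma)$ can be decided in polynomial time, for all
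succinctly encoded ribbon digraphs.
\end{thm}

Let $r\in\Z^V_{\geq0}$ vanish on the sinks. Starting from $(x,\varrho)$, route each
vertex $v$ exactly $r(v)$ times, ignoring legality. Then $v$ sends its chips along
the first $r(v)$ edges after $\varrho(v)$, going around the cyclic order as often
as needed. So the outcome $\pi_r(x,\varrho)$ does not depend on the order of the
routings. It can be computed in polynomial time, by dividing $r(v)$ by $\deg^+(v)$
with remainder and going through the blocks at $v$.

Fix $(x,\varrho)$ and $(y,\sigma)$. Call $r$ a \emph{solution} if
$\pi_r(x,\varrho)=(y,\sigma)$. Call a set $A\subseteq V$ \emph{admissible} if
\begin{itemize}
\item[(i)] $y\geq0$ on $A$, and
\item[(ii)] every directed cycle of edges of $\sigma$ that lies within $A$ has a
vertex $w$ with $y(w)>0$.
\end{itemize}
The point of this definition is that \emph{subsets of admissible sets are
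admissible}.

\begin{thm}[{\cite[Theorem 3.4]{T}}]\label{thm:char}
We have $(x,\varrho)\leadsto(y,\sigma)$ if and only if a solution exists and the
support of the coordinatewise least solution is admissible.
\end{thm}

Remark \ref{rem:same} translates this into the notation of \cite{T}. We need two
lemmas. The first is linear algebra. Its conclusion is known \cite{BL,HKT,T}; we
obtain it from the standard observation that a subspace of $\mathbb{Q}^V$ closed
under minima has a basis of nonnegative vectors with disjoint supports.

\begin{lemma}\label{lem:least}
If there is a solution, then there is a least one. In polynomial time, we can find
it or conclude that no solution exists.
\end{lemma}

\begin{proof}
Let $r_0(v)<\deg^+(v)$ be the number of steps from $\varrho(v)$ to $\sigma(v)$,
with $r_0=0$ on sinks, and write $\pi_{r_0}(x,\varrho)=(x',\sigma)$. Any further
routings must consist of full turns of the rotors, and a full turn at $v$ adds the
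$v$th column of $L$ to the chip configuration. So, with $D$ the diagonal matrix of
out-degrees, the solutions are the vectors $r_0+Df$ with
\begin{equation}\label{eq:lin}
Lf=y-x',\qquad f\in\Z^V,\qquad f\geq0 .
\end{equation}
It is enough to find a least such $f$.

Let $p,q\in\ker L$ and $h=\min(p,q)$. If $h(v)=p(v)$, then
$(Lh)(v)\leq(Lp)(v)=0$, since $h\leq p$ and the off-diagonal entries of $L$ are
nonnegative. The same holds with $q$ in place of $p$, so $Lh\leq0$. The entries of
$Lh$ sum to zero, so $h\in\ker L$.

Gaussian elimination gives free variables $v_1,\dots,v_k$ and a basis
$p_1,\dots,p_k$ of $\ker L$ with $p_i(v_j)=\delta_{ij}$. The kernel vectors
$\min(p_i,0)$ and $\min(p_i,p_j)$, for $i\neq j$, vanish at all free variables, so
they are zero. That is, the $p_i$ are nonnegative and have disjoint supports. Scale
each $p_i$ to have coprime integer entries.

Find $g\in\Z^V$ with $Lg=y-x'$; if there is none, we are done. The integer vectors
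satisfying this equation are $g+\sum_i\lambda_ip_i$ with $\lambda_i\in\Z$. Choose
each $\lambda_i$ as small as possible subject to $g+\lambda_ip_i\geq0$ on
$\supp p_i$. The resulting vector $f^*$ is at most every $f$ in \eqref{eq:lin}, and
equals it outside the supports of the $p_i$. So $f^*$ is the least such $f$ if
$f^*\geq0$, and otherwise no such $f$ exists.
\end{proof}

In the second lemma, necessity is a last exit argument of the kind familiar from
Euler tours, and sufficiency is the counting argument of \cite{T}.

\begin{lemma}\label{lem:legal}
A solution $r$ is the odometer of a legal game from $(x,\varrho)$ if and only if
$\supp r$ is admissible.
\end{lemma}

\begin{proof}
Take a legal game with odometer $r$. Once a vertex has been routed, its pile stays
nonnegative, which gives (i). Let $C$ be a cycle of $\sigma$ within $\supp r$, and
consider the last routing at a vertex of $C$. It uses an edge of $\sigma$, so it
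sends a chip to the next vertex $w$ of $C$. This vertex has been routed before and
is never routed again. Hence $y(w)>0$, which gives (ii).

Conversely, let $\supp r$ be admissible. Make legal routings for as long as
possible, without routing any $v$ more than $r(v)$ times. Let $z$ be the final chip
configuration, and let $Z\subseteq\supp r$ be the set of vertices $v$ routed fewer
than $r(v)$ times. Then $z\leq0\leq y$ on $Z$. Now perform the missing routings,
ignoring legality, and arrive at $(y,\sigma)$. All of them take place in $Z$. If
$e$ of them send their chip out of $Z$, then
\[
0\leq y(Z)=z(Z)-e\leq-e .
\]
So $e=0$, and $y=0$ on $Z$. The last routing of each $v\in Z$ is one of the missing
ones and uses $\sigma(v)$, so $\sigma(v)$ points into $Z$. If $Z$ were nonempty, it
would therefore contain a cycle of $\sigma$, contradicting (ii). Hence the legal
game has odometer $r$.
\end{proof}

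\begin{proof}[Proof of Theorems \ref{thm:easy} and \ref{thm:char}]
By Lemma \ref{lem:legal}, $(x,\varrho)\leadsto(y,\sigma)$ if and only if some
solution has admissible support. The support of the least solution $r^*$ is
contained in that of any other, so this happens if and only if $r^*$ exists and
$\supp r^*$ is admissible. Lemma \ref{lem:least} finds $r^*$ in polynomial time,
and admissibility is checked by following the rotors of $\sigma$ for at most $|V|$
steps from each vertex.
\end{proof}

\begin{remark}\label{rem:same}
In \cite{T}, the characterization is phrased in terms of the \emph{routing reduced}
solution, which dominates no nonzero vector $Dp$ with $p\in\Z^V_{\geq0}$ and
$Lp=0$. This solution is $r^*$. Indeed, subtracting such a vector from $r^*$ would
give a smaller solution, while any other solution $r$ dominates the nonzero vector
$r-r^*=D(f-f^*)$.

The conditions in \cite{T} are $S_1=S_2=\emptyset$. Here
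$S_1=\{v\in\supp r^*:y(v)<0\}$, and $S_2$ consists of those vertices of
$T=\{v\in\supp r^*:y(v)=0\}$ from which the edges of $\sigma$ never lead out of
$T$. The condition $S_1=\emptyset$ is (i). Since $T$ contains no sink, $S_2$ is
nonempty exactly when $T$ contains a cycle of $\sigma$. So, given (i), the
condition $S_2=\emptyset$ is (ii).
\end{remark}

\end{document}
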